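\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{natbib}
\usepackage{setspace}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}

\title{Optimal Mechanisms with Few Actions:\\ Incentives Cost at Most One Bit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\onehalfspacing
\maketitle

\begin{abstract}
A designer chooses among finitely many alternatives after each of several privately informed agents has taken one of $k$ actions. How many actions does a dominant-strategy mechanism need in order to do as well as the best $k$-action protocol for obedient agents? Blumrosen and Feldman showed that $k$ actions suffice if the designer's objective is single crossing and multilinear. We settle the question for general single-crossing objectives.

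With two agents and two alternatives, $k$ actions suffice. With more agents or more alternatives the answer is exactly $2k-1$: this many actions always suffice, and with one fewer the designer's loss can be larger by an arbitrary factor.

As an application, we show that threshold quantizers are globally optimal for two sensors with correlated Gaussian noise throughout the ``good'' region of Willett, Swaszek and Blum.
\end{abstract}

\section{Introduction}
A juror in a Roman criminal court had three answers at his disposal: \textit{absolvo}, \textit{condemno} and \textit{non liquet}. Whatever else he had learned during the trial was lost. Many institutions still collect information in this way. A referee ticks one of four boxes, and a customer selects one of three tariffs.

A designer who can offer only $k$ answers faces two problems. The first is informational: which types should share an answer? The second is one of incentives: each type must be willing to give the answer intended for him. If types are one-dimensional and preferences are strictly single crossing, dominant-strategy incentives force the designer to pool intervals of types. The informational problem has no such restriction.

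\citet{BF06,BF13} showed that the restriction is costless if the designer's objective is single crossing and multilinear in the types. This leaves open whether single crossing alone is enough and, if it is not, how many additional actions incentives require.

We answer both questions. With two agents and two alternatives, no additional action is needed (Theorem \ref{th:two}). With any number of agents and alternatives, $2k-1$ actions per agent suffice, so that incentives cost at most one bit (Theorem \ref{th:upper}). The number $2k-1$ cannot be lowered once there is a third agent or a third alternative (Theorem \ref{th:lower}).

Why would a designer with a monotone objective want to pool types that are not adjacent?

Suppose that she decides on a project and consults three agents with independent types, each of whom has two answers. Agent 1 is low, middle or high with probabilities $0.1$, $0.8$ and $0.1$. Agents 2 and 3 are low or high with equal probability, so they can reveal all they know. The value of the project is nondecreasing in every type:
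\[
\begin{array}{l|rrr}
\text{Agent 1:} & \text{low} & \text{middle} & \text{high}\\ \hline
\text{2 and 3 low} & -8 & -8 & -8\\
\text{only 2 high} & -8 & 1 & 1\\
\text{only 3 high} & -1 & -1 & 8\\
\text{2 and 3 high} & 8 & 8 & 8
\end{array}
\]
In the second row the designer wants to know whether agent 1 is low. In the third row she wants to know whether he is high. A threshold answers only one of these questions and loses $0.2$ relative to full information. Suppose that she asks instead whether he is \textit{extreme}. If he is, she rejects in the second row and accepts in the third. She then makes only mistakes that are both rare and cheap, and loses $0.05$.

One might expect the gain from such questions to grow quickly with $k$. Depending on what the others report, the designer can accept after any of the $2^k$ subsets of an agent's answers, and each subset could call for its own threshold. We show that $2k-2$ thresholds replace all subsets at once. The thresholds must meet every member of a certain family of intervals, and an induction on $k$ bounds the number of disjoint members.

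With two agents and two alternatives, a further argument applies. If agent 2 has $k$ answers, the ideal response to them takes at most $k+1$ forms as the type of agent 1 rises. Each answer of agent 1 can be close to at most one of these forms. Some form is therefore served badly in any case. It can be dropped at no cost once the answers of agent 2 have been rearranged into intervals.

The two-agent result also applies to a problem without incentives: detecting a signal with two sensors whose Gaussian noise is correlated (Theorem \ref{th:gauss}).

\section{Related Literature}
The model is due to \citet{BF06,BF13}. It generalizes the auction model of \citet{BNS07}, who proved that threshold strategies are optimal when bids are restricted; see also \citet{Kos12}. For multilinear objectives the expected value of each action is linear in the agent's type, so any two actions cross at most once. For general single-crossing objectives two actions can cross arbitrarily often. We are not aware of an earlier solution of the general case.

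\citet{Wilson89} and \citet{McAfee02} study the loss from coarse categories. \citet{FS09} study the communication that incentives add to the computation of a given decision rule. Here the rule may change, and only its expected value must be preserved.

In decentralized detection, likelihood-ratio quantizers are optimal if observations are conditionally independent \citep{TS81,Tsitsiklis93}. \citet{WSB00} study two one-bit sensors with correlated Gaussian noise. They identify a region of parameters in which single thresholds are optimal under AND or OR fusion, and they show that for some parameters XOR fusion is optimal. \citet{CCV12} obtain threshold results for dependent observations under monotonicity conditions on the fusion rule. Theorem \ref{th:gauss} places no condition on the fusion rule or on the number of quantization levels.

Our proofs use three standard tools: the rearrangement inequality \citep{HLP52}, payments for monotone rules \citep{MR92}, and the fact, usually attributed to Gallai, that packing and piercing numbers of intervals coincide.

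\section{Model}
There are $n$ agents and a set $A$ of $m$ alternatives. Agent $i$ privately observes his type $\theta_i\in[0,1]$. If alternative $a$ is chosen and he pays $p_i$, his utility is $v_i(\theta_i,a)-p_i$. The designer maximizes the expectation of a bounded measurable \textit{social value} $g(\theta,a)$. For each agent there is a complete and transitive order $\succeq_i$ on $A$. We assume the following.

\begin{assumption}\label{as:indep}
Types are independent and uniformly distributed.
\end{assumption}
\begin{assumption}\label{as:v}
If $a\succeq_i a'$, then $v_i(\theta_i,a)-v_i(\theta_i,a')$ is nondecreasing in $\theta_i$.
\end{assumption}
\begin{assumption}\label{as:g}
If $a\succeq_i a'$, then $g(\theta,a)-g(\theta,a')$ is nondecreasing in $\theta_i$.
\end{assumption}

Uniformity in Assumption \ref{as:indep} is a normalization, since a type with a continuous and strictly increasing distribution function can be replaced by its quantile. Assumptions \ref{as:v} and \ref{as:g} are the single-crossing conditions for the agents and for the designer. The orders may differ across agents and may contain ties. Our positive results use the conditions in this weak form, while the examples behind our negative result satisfy them strictly.

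Write $[k]=\{1,\dots,k\}$ and $[0]=\emptyset$. A \textit{$(k_1,\dots,k_n)$-protocol} consists of measurable strategies $\sigma_i:[0,1]\to[k_i]$ and an outcome rule $f:[k_1]\times\dots\times[k_n]\to A$. If all $k_i$ equal $k$, we speak of a \textit{$k$-protocol}. Its \textit{value} is
\[
E\big[g\big(\theta,f(\sigma_1(\theta_1),\dots,\sigma_n(\theta_n))\big)\big],
\]
and its \textit{loss} is the amount by which the value falls short of $E[\max_a g(\theta,a)]$. The \textit{informational optimum} $W(k_1,\dots,k_n)$, or $W(k)$ if all $k_i$ equal $k$, is the supremum of the values of these protocols.\footnote{A randomized protocol is a lottery over deterministic ones, so randomization does not raise $W$.}

\begin{definition}
A protocol is a dominant-strategy mechanism if there are payments $p_i(b)$, depending only on the action profile $b$, such that for all $i$, $\theta_i$ and $b_{-i}$ the action $\sigma_i(\theta_i)$ maximizes
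$v_i(\theta_i,f(b_i,b_{-i}))-p_i(b_i,b_{-i})$ over $b_i$.
\end{definition}

\section{Threshold protocols}
We first reduce the incentive problem to a question about the shape of strategies.

\begin{definition}
A threshold protocol is a protocol in which every $\sigma_i$ is nondecreasing.
\end{definition}

In a threshold protocol each agent reports the interval that contains his type. The next lemma is essentially known \citep{BF06}. Appendix \ref{apx:threshold} proves it under our weak assumptions.

\begin{lemma}\label{la:threshold}
For any $k_1,\dots,k_n$, the highest value among threshold $(k_1,\dots,k_n)$-protocols is attained by a dominant-strategy mechanism with at most $k_i$ actions for each agent $i$.
\end{lemma}

It remains to ask how many intervals are needed to match an arbitrary protocol.

\section{Two agents and two alternatives}
In the smallest nontrivial setting, incentives are free.

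\begin{theorem}\label{th:two}
Let $n=m=2$. For all $k_1,k_2$, the informational optimum $W(k_1,k_2)$ is attained by a dominant-strategy mechanism with at most $k_i$ actions for each agent $i$.
\end{theorem}

The proof is in Appendix \ref{apx:two}. The difficult case is $k_1=k_2=k$. For each action of agent 1, the designer accepts on some set of types of agent 2. Replacing this set by an upper interval of the same probability can only help her. But this creates $k$ thresholds for agent 2, and hence one action too many. The proof changes both strategies and the outcome rule together in order to save that action.

\section{The general case}
With more agents or alternatives, the cost of incentives is bounded independently of their number.

\begin{theorem}\label{th:upper}
For all $n$, $m$ and $k_1,\dots,k_n$, there is a dominant-strategy mechanism with at most $2k_i-1$ actions for each agent $i$ whose value is at least $W(k_1,\dots,k_n)$.
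\end{theorem}

The proof in Appendix \ref{apx:upper} treats one agent at a time. His new thresholds depend only on his old strategy. The next result shows that the bound is exact.

\begin{theorem}\label{th:lower}
Let $n,m,k\ge2$ with $(n,m)\ne(2,2)$, and let $\delta>0$. Let $A=\{0,\dots,m-1\}$ carry the usual order for every agent, and let $v_i(\theta_i,a)=\theta_i a$. There is a social value $g$, polynomial in $\theta$, with
\[
\frac{\partial}{\partial\theta_i}\big[g(\theta,a+1)-g(\theta,a)\big]>0\qquad\text{for all } i,\ \theta\in[0,1]^n,\ a<m-1,
\]
such that:
\begin{itemize}
\item[(i)] some $k$-protocol has loss at most $\delta$;
\item[(ii)] every dominant-strategy mechanism in which agent 1 has at most $2k-2$ actions has loss at least $1/(5k^3)$, however many actions the other agents have.
\end{itemize}
\end{theorem}

The construction in Appendix \ref{apx:lower} extends the example of the introduction. Rare and common types of agent 1 alternate, and the protocol pools all the rare ones.

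Let $N(n,m,k)$ be the least number of actions per agent such that, in every environment with $n$ agents and $m$ alternatives, some dominant-strategy mechanism has value at least $W(k)$. The three theorems determine this number.\footnote{To see that $N(2,2,k)\ge k$, split each type space into $k$ equal intervals, indexed by $y,z\in\{0,\dots,k-1\}$. Let $g(\theta,0)=0$, and let $g(\theta,1)$ be $1$ if $y+z\ge k-1$ and $-1$ otherwise. Zero loss is possible with $k$ actions. It is impossible with fewer, since different values of $y$ require different responses to $z$.}

\begin{corollary}
For all $n,m,k\ge2$,
\[
N(n,m,k)=\begin{cases} k, & n=m=2,\\ 2k-1, & \text{otherwise.}\end{cases}
\]
\end{corollary}

\section{Detection in correlated noise}
Two sensors observe $X_1$ and $X_2$, which are jointly normal with unit variances and correlation $\rho\in[0,1)$. The mean is $0$ under hypothesis $H_0$ and $s=(s_1,s_2)\neq0$ under $H_1$. Sensor $i$ sends one of $k_i\ge2$ messages to a fusion center, which chooses a hypothesis. For given $c_0,c_1>0$, a \textit{scheme} of two quantizers and a fusion rule is \textit{optimal} if it minimizes the Bayes risk
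\[
c_0\Pr(\text{choose }H_1\mid H_0)+c_1\Pr(\text{choose }H_0\mid H_1).
\]
The good region of \citet{WSB00} is given by $(s_1-\rho s_2)(s_2-\rho s_1)\ge0$. After replacing $X$ by $-X$ if necessary, this reads
\begin{equation}\label{eq:good}
s_1\ge\rho s_2,\qquad s_2\ge\rho s_1.
\end{equation}
Call a set \textit{increasing} if its indicator is nondecreasing in each coordinate.

\begin{theorem}\label{th:gauss}
Assume \eqref{eq:good}. For all $k_1,k_2\ge2$ there is an optimal scheme with nondecreasing quantizers and a nondecreasing fusion rule. Every optimal scheme chooses $H_1$ on a set that is increasing up to a null set.

In particular, for $k_1=k_2=2$ the AND or the OR of two tests $X_i>t_i$, with $t_i\in[-\infty,\infty]$, is optimal. The XOR of two quantizers that each use both messages with positive probability is never optimal.
\end{theorem}

The proof in Appendix \ref{apx:gauss} moves the correlation from the distribution into the objective, which remains monotone. We make no claim about parameters outside \eqref{eq:good}.

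\appendix
\section*{Appendix}
Throughout, $|S|$ denotes the Lebesgue measure of $S$.

\section{Proof of Lemma \ref{la:threshold}}\label{apx:threshold}
\begin{proof}
There are finitely many outcome rules. For each of them the value is continuous in the thresholds, which range over a compact set. Hence a best threshold protocol exists. Discard actions of probability zero, and assign the types that used them to a neighboring interval.

Let $G(b,a)$ be the expectation of $g(\theta,a)$ given the action profile $b$. If $a\succeq_i a'$, then $G(b,a)-G(b,a')$ is nondecreasing in $b_i$ by Assumptions \ref{as:indep} and \ref{as:g}. Let $r_i:A\to\mathbb R$ represent $\succeq_i$, and let $f(b)$ maximize
\[
G(b,a)+\eta\sum_i b_i\,r_i(a)
\]
over $a$. For small $\eta>0$, every $f(b)$ also maximizes $G(b,\cdot)$, so using $f$ does not lower the value. If $a\succ_i a'$, the advantage of $a$ over $a'$ in the perturbed objective is strictly increasing in $b_i$. Hence $f(b_i+1,b_{-i})\succeq_i f(b_i,b_{-i})$.

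Fix $i$ and $b_{-i}$. Let $t_l$ be the threshold between actions $l$ and $l+1$, and let
\[
\Delta_l(\theta_i)=v_i(\theta_i,f(l+1,b_{-i}))-v_i(\theta_i,f(l,b_{-i})).
\]
By Assumption \ref{as:v}, $\Delta_l$ is nondecreasing. Choose payments with $p_i(l+1,b_{-i})-p_i(l,b_{-i})=\Delta_l(t_l)$. Types above $t_l$ then weakly prefer $l+1$ to $l$, and types below $t_l$ weakly prefer $l$ to $l+1$. So reporting the true interval is optimal.
\end{proof}

\section{Proof of Theorem \ref{th:two}}\label{apx:two}
Let $A=\{0,1\}$, write $(x,z)$ for the type profile, and let $D(x,z)=g(x,z,1)-g(x,z,0)$. By Assumption \ref{as:g}, $D$ is monotone in each argument. Reflecting a type preserves interval partitions, so we may assume that $D$ is nondecreasing in both. Up to a constant, the value of a protocol is $\int_S D$, where $S$ is the \textit{acceptance set} on which it chooses alternative 1.

Theorem \ref{th:two} follows from Lemma \ref{la:threshold} and part (i) of the next lemma. Part (ii) is used for Theorem \ref{th:gauss}.

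\begin{lemma}\label{la:stair}
Let $D:(0,1)^2\to\mathbb R$ be integrable and nondecreasing in each argument.
\begin{itemize}
\item[(i)] For every $(k_1,k_2)$-protocol there is a threshold $(k_1,k_2)$-protocol with a nondecreasing outcome rule and a weakly higher value.
\item[(ii)] If $D$ is strictly increasing in each argument, then the acceptance set of every optimal $(k_1,k_2)$-protocol is increasing up to a null set.
\end{itemize}
\end{lemma}

\begin{proof}
Every section $D(x,\cdot)$ lies between two integrable sections and is therefore integrable. Fix a protocol. After a change on a null set, the strategy of agent 2 partitions $(0,1)$ into sets $B_1,\dots,B_q$, where $q\le k_2$ and $w_j=|B_j|>0$. For $J\subseteq[q]$ write $w(J)=\sum_{j\in J}w_j$.

Each action of agent 1 determines a \textit{row}, namely the set of $j\in[q]$ for which alternative 1 is chosen. There are at most $k_1$ rows. Let $J(x)$ be the row used by type $x$, and define
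\[
d_j(x)=\frac1{w_j}\int_{B_j}D(x,z)\,dz,\qquad F(x,h)=\int_{1-h}^1D(x,z)\,dz.
\]
The value of the protocol is $\int_0^1\sum_{j\in J(x)}w_jd_j(x)\,dx$. Since $D(x,\cdot)$ is nondecreasing, the rearrangement inequality gives
\begin{equation}\label{eq:rearr}
\sum_jy_jw_jd_j(x)\le F\Big(x,\sum_jy_jw_j\Big)\qquad\text{for all }y\in[0,1]^q.
\end{equation}
Each $d_j$ is nondecreasing, so the sets $\{j:d_j(x)>0\}$ are nested. We can therefore number the $B_j$ so that, for every $x$,
\[
\{j:d_j(x)>0\}=[l(x)]\qquad\text{for some }l(x)\in\{0,\dots,q\}.
\]
Let $Q_l=w([l])$. With the convention $w_0=w_{q+1}=\infty$, say that $J\subseteq[q]$ is \textit{close to} $l\in\{0,\dots,q\}$ if
\[
w([l]\setminus J)<w_l\qquad\text{and}\qquad w(J\setminus[l])<w_{l+1}.
\]

\begin{itemize}
\item[]\textit{Step 1: No set is close to two different indices.}

Suppose that $J$ is close to $l$ and to $l'>l$. The inequality $w([l']\setminus J)<w_{l'}$ forces $l'\in J$. Hence
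\[
w_{l'}\le w(J\setminus[l])<w_{l+1}.
\]
The inequality $w(J\setminus[l])<w_{l+1}$ forces $l+1\notin J$. Hence
\[
w_{l+1}\le w([l']\setminus J)<w_{l'}.
\]
The two displays contradict each other.

\item[]\textit{Step 2: There is a set $\cH\subset[0,1]$ with at most $k_1$ elements, at most $k_2-1$ of them in $(0,1)$, such that for every $x$ some $y\in[0,1]^q$ satisfies}
\begin{equation}\label{eq:y}
\sum_jy_jw_j\in\cH\qquad\text{and}\qquad\big(y_j-\one_{J(x)}(j)\big)\,d_j(x)\ge0\quad\text{for all }j.
\end{equation}

\textit{Case 1: $k_1<q$.} Let $\cH$ consist of the numbers $w(J)$ for all rows $J$, and take $y=\one_{J(x)}$. This set has at most $k_1\le k_2-1$ elements.

\textit{Case 2: $k_1>q$.} Let $\cH=\{Q_0,\dots,Q_q\}$, and take $y=\one_{[l(x)]}$. This set has $q+1\le k_1$ elements, of which $q-1$ lie in $(0,1)$.

\textit{Case 3: $k_1=q$.} There are at most $q$ rows and $q+1$ indices. By Step 1, there is an index $l^*$ to which no row is close. Let $\cH=\{Q_l:l\ne l^*\}$. This set has $q$ elements, of which at most $q-1$ lie in $(0,1)$.

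If $l(x)\neq l^*$, take $y=\one_{[l(x)]}$. Now let $l(x)=l^*$ and $J=J(x)$. Since $J$ is not close to $l^*$, there are two possibilities.

If $w([l^*]\setminus J)\ge w_{l^*}$, then $l^*\ge1$ and $w(J\cap[l^*])\le Q_{l^*-1}<Q_{l^*}$. So there is a $y$ with
\[
\one_{J\cap[l^*]}\le y\le\one_{[l^*]},\qquad\sum_jy_jw_j=Q_{l^*-1}.
\]
If $w(J\setminus[l^*])\ge w_{l^*+1}$, then $l^*<q$ and $Q_{l^*}<Q_{l^*+1}\le w(J\cup[l^*])$. So there is a $y$ with
\[
\one_{[l^*]}\le y\le\one_{J\cup[l^*]},\qquad\sum_jy_jw_j=Q_{l^*+1}.
\]
In both cases $y\ge\one_J$ on $[l^*]$, where $d_j(x)>0$, and $y\le\one_J$ elsewhere, where $d_j(x)\le0$. Thus \eqref{eq:y} holds.

\item[]\textit{Step 3: Part (i) holds.}

By \eqref{eq:y} and \eqref{eq:rearr}, for every $x$,
\begin{equation}\label{eq:pointwise}
\sum_{j\in J(x)}w_jd_j(x)\le\sum_jy_jw_jd_j(x)\le\max_{h\in\cH}F(x,h).
\end{equation}
Let $h(x)$ be the largest maximizer on the right. For $h>h'$, the difference $F(x,h)-F(x,h')$ is nondecreasing in $x$. Hence $h(x)$ is nondecreasing.

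Let agent 1 report $h(x)$, which takes at most $k_1$ values. Let agent 2 report the position of $z$ among the points $1-h$ with $h\in\cH\cap(0,1)$, which takes at most $k_2$ values. Choose alternative 1 if and only if $z>1-h(x)$. This is a threshold protocol with a nondecreasing outcome rule. Its value is $\int_0^1F(x,h(x))\,dx$, so integrating \eqref{eq:pointwise} proves (i).

\item[]\textit{Step 4: Part (ii) holds.}

If the original protocol is optimal, both inequalities in \eqref{eq:pointwise} are equalities for almost every $x$. Each $d_j$ is now strictly increasing and has at most one zero. So for almost every $x$ the first equality gives $y=\one_{J(x)}$, and the second gives equality in \eqref{eq:rearr}. Since $D(x,\cdot)$ is strictly increasing, it follows that $\bigcup_{j\in J(x)}B_j$ equals $(1-\hat h(x),1)$ up to a null set, where $\hat h(x)=w(J(x))$.

The same argument applies with the agents interchanged. Hence for almost every $z$ the set $\{x:\hat h(x)>1-z\}$ is an upper interval up to a null set. As $\hat h$ takes finitely many values, it agrees almost everywhere with a nondecreasing function. \qedhere
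\end{itemize}
\end{proof}

\section{Proof of Theorem \ref{th:upper}}\label{apx:upper}
Lemma \ref{la:grid} below constructs the thresholds for one agent. It rests on a counting result, Lemma \ref{la:packing} in Appendix \ref{apx:tech}.

Given a partition of $[0,1]$ into finitely many intervals of positive length and a measurable set $S$, let $\varphi_S$ be the function obtained by averaging $\one_{[1-|S|,1]}$ over each interval of the partition.

\begin{lemma}\label{la:grid}
Let $C_1,\dots,C_k$ be a measurable partition of $[0,1]$. There is a partition of $[0,1]$ into at most $2k-1$ intervals of positive length such that
\[
\int_Sh\le\int_0^1h\,\varphi_S
\]
for every union $S$ of sets $C_j$ and every bounded nondecreasing function $h$.
\end{lemma}

\begin{proof}
For such a union $S$ and $t\in[0,1]$, let
\[
I(S,t)=\big[\,t-|S\cap[0,t]|,\ \ t+|[t,1]\setminus S|\,\big]\subseteq[0,1].
\]
\begin{itemize}
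\item[]\textit{Step 1: There is a set $T\subset[0,1]$ of at most $2k$ points, including $0$ and $1$, that meets every $I(S,t)$.}

Put $F_j(t)=|C_j\cap[0,t]|$. If $S=\bigcup_{j\in J}C_j$, then $I(S,t)$ is the interval $I(J,t)$ of Lemma \ref{la:packing}. Hence at most $2k$ of these intervals are pairwise disjoint. The family contains $I([0,1],0)=\{0\}$ and $I(\emptyset,1)=\{1\}$. So the subfamily $\mathcal I$ of intervals containing neither $0$ nor $1$ has at most $2k-2$ pairwise disjoint members.

Every finite subfamily of $\mathcal I$ is met by $2k-2$ points. Indeed, select an interval with the smallest right endpoint, keep this endpoint, delete all intervals that contain it, and repeat. The selected intervals are pairwise disjoint, so at most $2k-2$ points are kept.

For each $I\in\mathcal I$, the set of vectors in $[0,1]^{2k-2}$ with a coordinate in $I$ is closed. By compactness, some vector lies in all these sets. Its coordinates, together with $0$ and $1$, form $T$.

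\item[]\textit{Step 2: The partition with endpoints $T$ has the required property.}

Fix $S$. Let $c=1-|S|$ and $\Phi(t)=\int_0^t\varphi_S$. The function $\Phi$ is nondecreasing and $1$-Lipschitz, and $\Phi(u)=(u-c)_+$ for $u\in T$.

Fix $t$, and let $\ell=|S\cap[0,t]|$ and $r=|[t,1]\setminus S|$. Then $\ell-r=t-c$. By Step 1 there is a $u\in T$ with $t-\ell\le u\le t+r$. Therefore
\[
\Phi(t)\le(u-c)_++(t-u)_+=\max\{0,\ u-c,\ t-u,\ t-c\}\le\ell.
\]
Thus $\int_0^t\varphi_S\le|S\cap[0,t]|$ for all $t$, with equality at $t=1$. This proves the claim for $h=\one_{(t,1]}$, and it gives equality for constant $h$. Every bounded nondecreasing function is, almost everywhere, a constant plus a nonnegative mixture of the functions $\one_{(t,1]}$. \qedhere
\end{itemize}
\end{proof}

To prove Theorem \ref{th:upper}, fix a $(k_1,\dots,k_n)$-protocol and an agent $i$. Apply Lemma \ref{la:grid} to the sets $C_j=\sigma_i^{-1}(j)$. Number the alternatives so that $a_1\preceq_i\dots\preceq_ia_m$. For a profile $b$ of actions of the other agents, let
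\begin{align*}
G_l(t)&=E\big[g(t,\theta_{-i},a_l)\,\one\{\sigma_{-i}(\theta_{-i})=b\}\big],\\
S_l&=\big\{t:f(\sigma_i(t),b)\in\{a_l,\dots,a_m\}\big\}.
\end{align*}
Each $S_l$ is a union of sets $C_j$. By Assumption \ref{as:g}, $G_l-G_{l-1}$ is nondecreasing. By independence and Lemma \ref{la:grid}, the contribution of $b$ to the value is
\begin{equation}\label{eq:contrib}
\int_0^1G_1+\sum_{l=2}^m\int_{S_l}(G_l-G_{l-1})\ \le\ \int_0^1G_1+\sum_{l=2}^m\int_0^1(G_l-G_{l-1})\,\varphi_{S_l}.
\end{equation}
Put $S_{m+1}=\emptyset$. The sets $S_l$ are nested, so $1=\varphi_{S_1}\ge\dots\ge\varphi_{S_{m+1}}=0$. The right side of \eqref{eq:contrib} is what the designer obtains by choosing $a_l$ with probability $\varphi_{S_l}(\theta_i)-\varphi_{S_{l+1}}(\theta_i)$. This lottery depends on $\theta_i$ only through its interval. Choosing the best alternative for each interval and each $b$ does at least as well.

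The intervals do not depend on $b$. So we have replaced $\sigma_i$ by a nondecreasing strategy with at most $2k_i-1$ actions, without changing the other strategies or lowering the value. Doing this for $i=1,\dots,n$ yields a threshold $(2k_1-1,\dots,2k_n-1)$-protocol. Since the original protocol was arbitrary, Lemma \ref{la:threshold} completes the proof. \qed

\section{Proof of Theorem \ref{th:lower}}\label{apx:lower}
We first construct a step function $g$ and then replace it by a polynomial.

Let $0<\varepsilon\le1/(2k)$. Partition the type space of agent 1 into consecutive intervals $X_1,\dots,X_{2k-1}$. The $k$ intervals with odd index are \textit{short} and have length $\varepsilon$. The $k-1$ intervals with even index are \textit{long} and have length
\[
L=\frac{1-k\varepsilon}{k-1}\ge\frac1{2k}.
\]
Let $H=L/\varepsilon\ge1$. For $s=0,\dots,2k-1$, define $h_s:[0,1]\to\mathbb R$ by
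\[
\begin{array}{l|cc}
 & \text{on }X_1\cup\dots\cup X_s & \text{elsewhere}\\ \hline
s\text{ odd} & -H & 1\\
s\text{ even} & -1 & H
\end{array}
\]
Each $h_s$ is nondecreasing, $h_{s+2}\le h_s$, and $-H\equiv h_{2k-1}\le h_s\le h_0\equiv H$.

Split the type space of agent 2 into $k$ equal intervals, and let $y\in\{0,\dots,k-1\}$ index the one that contains $\theta_2$. If $n\ge3$, define $z$ from $\theta_3$ in the same way.

\textit{Case 1: $n\ge3$.} Let
\[
g(\theta,a)=\one\{a\ge1\}\,h_{s_1}(\theta_1),\qquad
s_1=\begin{cases}2k-1-2y,&z=0,\\2k-2z,&y=0,\ z\ge1,\\0,&y,z\ge1.\end{cases}
\]

\textit{Case 2: $n=2$ and $m\ge3$.} Let
\[
g(\theta,a)=\one\{a\ge1\}\,h_{s_1}(\theta_1)+\one\{a\ge2\}\,h_{s_2}(\theta_1),\qquad s_1=2k-2-2y,\quad s_2=s_1+1.
\]

The inequalities between the $h_s$ imply Assumption \ref{as:g} in both cases. Say that alternative $a$ \textit{includes} the term $h_{s_l}(\theta_1)$ if $a\ge l$. Some alternative includes exactly the positive terms; in Case 2 this holds because $h_{s_2}>0$ implies $h_{s_1}>0$. So the loss at $\theta$ is the sum of the absolute values of the negative terms included and the positive terms excluded. Every $s\in\{1,\dots,2k-2\}$ occurs as an index $s_l$ with probability at least $1/k^2$, independently of $\theta_1$.

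\begin{itemize}
\item[]\textit{Step 1: Some $k$-protocol has loss at most $2k\varepsilon$.}

Agent 2 reports $y$ and, in Case 1, agent 3 reports $z$. Agent 1 uses one action for each long interval and one action for all short intervals together.

After a long interval the designer knows $g(\theta,\cdot)$ and loses nothing. After the pooled action she includes exactly the terms with an even index $s_l$; in Case 2 this means $a=1$. An even term is at least $-1$ and an odd term is at most $1$, so she loses at most $1$ per term. The pooled action has probability $k\varepsilon$.

\item[]\textit{Step 2: A dominant-strategy mechanism in which agent 1 has at most $2k-2$ actions has loss at least $1/(4k^3)$.}

Fix $\theta_{-1}$. Suppose that types $x<x'$ of agent 1 obtain alternatives $a$ and $a'$. Adding their incentive constraints gives $(x'-x)(a'-a)\ge0$. So the outcome is nondecreasing in $\theta_1$.

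Let $\xi_1<\dots<\xi_{2k-1}$ be the midpoints of $X_1,\dots,X_{2k-1}$. Two of these types use the same action, and hence obtain the same outcome for every $\theta_{-1}$. By monotonicity, so do all types between them. Thus there is an $s\in\{1,\dots,2k-2\}$ such that, for every $\theta_{-1}$, the outcome is constant on $[\xi_s,\xi_{s+1}]$.

The integral of $h_s$ over the right half of $X_s$ is $-L/2$. Its integral over the left half of $X_{s+1}$ is $L/2$. Whenever $s$ occurs as an index, the term $h_s$ is included on both halves or excluded on both. Either way $L/2$ is lost. So the loss is at least $L/(2k^2)\ge1/(4k^3)$.

\item[]\textit{Step 3: The social value can be made polynomial and strictly single crossing.}

Let $Y_1,\dots,Y_n$ be independent, with $Y_i$ binomial with parameters $M$ and $\theta_i$. For $\eta>0$, define
\[
\tilde g(\theta,a)=E\big[g(Y_1/M,\dots,Y_n/M,a)\big]+\eta\,a\sum_i\theta_i.
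\]
This is a Bernstein polynomial plus a linear term. Since $Y_i$ is stochastically increasing in $\theta_i$, the first summand satisfies Assumption \ref{as:g}. Hence all partial derivatives of $\tilde g(\theta,a+1)-\tilde g(\theta,a)$ are at least $\eta$.

As $M\to\infty$, the first summand converges boundedly to $g$ at every continuity point of $g$, and so almost everywhere. For large $M$ and small $\eta$ we therefore have $E[\max_a|\tilde g(\theta,a)-g(\theta,a)|]\le\varepsilon$. Replacing $g$ by $\tilde g$ then changes the loss of every protocol by at most $2\varepsilon$. It does not change the set of dominant-strategy mechanisms.
\end{itemize}
The theorem follows by choosing $\varepsilon$ so that $(2k+2)\varepsilon\le\delta$ and $2\varepsilon\le1/(20k^3)$. \qed

\section{Proof of Theorem \ref{th:gauss}}\label{apx:gauss}
Let $p_0$ and $p_1$ be the densities of $X$ under the two hypotheses. A scheme that chooses $H_1$ on the set $S$ has risk $c_1-\int_S(c_1p_1-c_0p_0)$. We have $c_1p_1(x)=c_0p_0(x)e^{u}$, where
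\[
u=\alpha_1x_1+\alpha_2x_2-\kappa,\qquad\alpha_1=\frac{s_1-\rho s_2}{1-\rho^2},\qquad\alpha_2=\frac{s_2-\rho s_1}{1-\rho^2},
\]
and $\kappa$ is a constant. By \eqref{eq:good}, $\alpha_1,\alpha_2\ge0$. They are not both zero, since $s\ne0$.

\textit{Case 1: $\alpha_1\alpha_2=0$.} Up to null sets, $\{u>0\}$ is the unique minimizer of the risk among all measurable sets. It is a threshold test on one observation, so the first two claims hold.

\textit{Case 2: $\alpha_1,\alpha_2>0$.} Let $\beta=\rho/\big(2\alpha_1\alpha_2(1-\rho^2)\big)\ge0$. The cross term in $\log p_0$ can be written as
\[
\frac{\rho\,x_1x_2}{1-\rho^2}=\beta u^2-\beta\sum_{i=1}^2\big(\alpha_i^2x_i^2-2\kappa\alpha_ix_i\big)-\beta\kappa^2.
\]
Hence
\[
c_1p_1(x)-c_0p_0(x)=C\,\psi_1(x_1)\,\psi_2(x_2)\,e^{\beta u^2}(e^u-1),
\]
where $C>0$ and $\psi_i$ is the normal density proportional to
\[
\exp\Big(-\frac{x_i^2}{2(1-\rho^2)}-\beta\alpha_i^2x_i^2+2\beta\kappa\alpha_ix_i\Big).
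\]
The function $e^{\beta u^2}(e^u-1)$ is strictly increasing in $u$, because its derivative is
\[
e^{\beta u^2}\big(2\beta u(e^u-1)+e^u\big)>0.
\]
Replace each $x_i$ by its quantile under $\psi_i$. The risk becomes $c_1-\int_SD$ with respect to Lebesgue measure on $(0,1)^2$, where $D=Ce^{\beta u^2}(e^u-1)$. This function is strictly increasing in each argument, and $\int|D|\le c_0+c_1$.

Among threshold protocols with a nondecreasing outcome rule, a best one exists by compactness and dominated convergence. By Lemma \ref{la:stair}(i) it is optimal among all schemes. Lemma \ref{la:stair}(ii) gives the second claim.

Finally, let $k_1=k_2=2$. A nondecreasing Boolean function of two bits is a constant, one of the bits, AND or OR. The first two kinds are special cases of the last two with infinite thresholds. If both quantizers use both messages with positive probability, their XOR has two complementary sections of positive measure, each occurring with positive probability. These sections cannot both be upper intervals up to null sets, so the scheme is not optimal. \qed

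\section{Technical Results}\label{apx:tech}
\begin{lemma}\label{la:packing}
Let $k\ge1$, and let $F_1,\dots,F_k:[0,1]\to[0,\infty)$ be nondecreasing. For $J\subseteq[k]$ and $t\in[0,1]$ define
\[
I(J,t)=\Big[\,\sum_{j\notin J}F_j(t),\ \ \sum_{j\in J}F_j(t)+\sum_{j\notin J}F_j(1)\Big].
\]
At most $2k$ of these intervals are pairwise disjoint.
\end{lemma}

\begin{proof}
The interval $I(J,t)$ is the sum of $k$ intervals. The $j$th summand is $[0,F_j(t)]$ if $j\in J$ and $[F_j(t),F_j(1)]$ if $j\notin J$. In either case it contains $F_j(t)$, so
\begin{equation}\label{eq:contains}
\sum_jF_j(t)\in I(J,t).
\end{equation}

We use induction on $k$. For $k=1$ every interval contains $0$ or $F_1(1)$, and the claim holds.

Let $k\ge2$, and let $I(J_1,t_1),\dots,I(J_N,t_N)$ be pairwise disjoint and listed from left to right, with $N\ge2$. By \eqref{eq:contains}, $t_1<\dots<t_N$. Write $[\lambda_j^s,\mu_j^s]$ for the $j$th summand of the $s$th interval, and let
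\[
e_j^s=\lambda_j^{s+1}-\mu_j^s.
\]
Disjointness means that $\sum_je_j^s>0$ for $s=1,\dots,N-1$. Say that $j$ \textit{enters} at $s$ if $j\in J_{s+1}\setminus J_s$.

\begin{itemize}
\item[]\textit{Step 1: Some index never enters.}

We always have $e_j^s\le F_j(t_{s+1})-F_j(t_s)$. These upper bounds are nonnegative, and their sum over $s$ is at most $F_j(1)$. If $j$ enters at $s$, then $e_j^s=-F_j(1)$. So $\sum_se_j^s\le0$ for every index $j$ that enters somewhere. Since $\sum_s\sum_je_j^s>0$, some index $d$ never enters.

\item[]\textit{Step 2: Deleting this index leaves at least $N-2$ pairwise disjoint intervals.}

Since $d$ never enters, there is a $p\in\{0,\dots,N\}$ such that $d\in J_s$ if and only if $s\le p$. Then
\[
e_d^s=-F_d(t_s)\le0\quad\text{for }s<p,\qquad e_d^s=F_d(t_{s+1})-F_d(1)\le0\quad\text{for }s>p.
\]
Let $I'_s$ be the $s$th interval with its $d$th summand removed. For $s\ne p$ we have $\sum_{j\ne d}e_j^s>0$, so $I'_s$ lies strictly to the left of $I'_{s+1}$.

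The interval $I'_s$ contains the point $\tau_s=\sum_{j\ne d}F_j(t_s)$, which is nondecreasing in $s$. If $1\le p<N$, the intervals $I'_s$ with $s<p$ therefore lie strictly to the left of $\tau_p$. Those with $s>p+1$ lie strictly to the right of $\tau_{p+1}\ge\tau_p$. Hence the intervals $I'_s$ with $s\notin\{p,p+1\}$ are pairwise disjoint. If $p\in\{0,N\}$, all the $I'_s$ are pairwise disjoint.
\end{itemize}
The intervals $I'_s$ are of the form in the lemma for the $k-1$ functions $F_j$ with $j\neq d$. By induction, $N-2\le2(k-1)$.
\end{proof}

\end{document}
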